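\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Regular Reduction Modules\\ of Linear Partial Differential Equations\par}

\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
The regular reduction modules (involutive families of nonclassical symmetry operators) of scalar linear analytic partial differential equations are classified near generic points. The order $r\geqslant2$ and the type of the equation, the number of variables and the dimension of the module are arbitrary. Every such module is linear, apart from three explicit kinds of modules of second-order equations, whose invariant solutions are arguments, logarithms or quotients of linear combinations of functions. As a consequence, Popovych's ``no-go'' theorem for $(1+1)$-dimensional linear second-order parabolic equations is extended to any number of space variables. From two space variables on, the extension contains a new kind of reductions, which occurs already for the heat equation. All reduction modules of generic linear parabolic equations of any order are found.
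}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Nonclassical symmetries go back to the work of Bluman and Cole~\cite{BC} on the $(1+1)$-dimensional heat equation. Their nonlinear determining equations were reduced to the heat equation itself in~\cite{FSSP}. Popovych~\cite{P08} proved the corresponding ``no-go'' theorem for all equations $u_t=A(t,x)u_{xx}+B(t,x)u_x+C(t,x)u$. It has two parts. The \emph{singular} reduction operators, whose coefficient of $\p_t$ vanishes, correspond to one-parameter families of solutions. The remaining, \emph{regular}, operators are automatically linear and correspond to the affine families $u=v^0+c_1v^1+c_2v^2$ of solutions \cite[Lemma~5 and Theorem~2]{P08}.

The singular part is now well understood. It holds for all evolution equations in any dimension~\cite{ZL,P98} and is explained by the theory of singular reduction modules~\cite{KP,BKP}. The regular part, which is the one specific to linear equations, has to our knowledge not been extended to several space variables. The closest results are the following. Single reduction operators of the multidimensional heat equation were listed in~\cite{PK,P00}, and all of them are linear. Boyko and Popovych~\cite{BP} treated the rod equation and showed for any linear equation that, if a reduction operator is already known to be linear, its inhomogeneous term can be removed by linear superposition. Conditional symmetries of $(1+1)$-dimensional wave equations were studied in~\cite{Y}. Linearity of a reduction module cannot be taken for granted, since linear equations have many nonlinear compatible constraints~\cite{Kr}.

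In this paper we classify the regular reduction modules of an arbitrary linear equation
\begin{equation}\label{EqLin}
Lu=\sum_{|\alpha|\leqslant r}a^\alpha(x)\p^\alpha u=0,\qquad x=(x_1,\dots,x_N),\quad N\geqslant2,\quad r\geqslant 2,
\end{equation}
with real analytic coefficients (Theorem~\ref{ThMain}). For $r\geqslant3$ all of them are linear. For $r=2$ there are exactly three kinds of nonlinear ones, and each of them reduces the equation to $\varphi_{\omega\omega}=0$.

For second-order parabolic equations in $n$ space variables this describes all reductions to ordinary differential equations (Theorem~\ref{ThPar}). They correspond to one-parameter families, to affine families and to \emph{angular} families
\[
u=v^0+v\arg(c_0+c_1w^1+c_2w^2)
\]
of solutions. Angular families do not exist for $n=1$, where we recover the theorem of~\cite{P08}. For every $n\geqslant2$ they exist for the heat equation, so that the verbatim extension of that theorem is false. The verbatim extension does hold for generic equations, which moreover have no reductions to partial differential equations in fewer variables (Theorem~\ref{ThGen}).

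The proof for $r=2$ uses two classical tools: Cartan's duality of second-order ordinary differential equations~\cite{Ca} and the Liouville--Tresse linearization criterion. The main observation is that the lines $x={\rm const}$ project to integral curves of the reduced equation. This brings in the dual equation, and the linearity of~\eqref{EqLin} forces the dual equation to be trivial.

The paper is arranged as follows. Section~\ref{SecDef} collects the notions we need, and Section~\ref{SecClass} states the classification. It is proved in Sections~\ref{SecProj}--\ref{SecFam}. Parabolic equations are considered in Section~\ref{SecPar} and examples in Section~\ref{SecApp}. The last section discusses related constructions and the limits of the results.

\section{Reduction modules of linear differential equations}\label{SecDef}

We follow~\cite{ZTP,BKP}. All objects are analytic. All assertions are local and concern neighborhoods of generic points, i.e., of points of an open dense subset. Summation over repeated indices is understood. The symbol $d$ denotes the differential with respect to $x$, the other arguments being fixed, and $\sigma$ is the principal symbol of~$L$.

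A \emph{module} $Q$ of dimension $N-k$, where $1\leqslant k\leqslant N-1$, is an involutive module of vector fields in the space of $(x,u)$ whose projection to the space of $x$ is also $(N-k)$-dimensional. Equivalently, $Q$ has $k+1$ independent invariants $y=(y^0,\dots,y^k)$, and
\[
V:=y_u\ne0.
\]
Let $S$ be the space of the variables $y$. The level sets of $y(x,u)$ are the \emph{leaves} of $Q$, and $V(x,u)$ is a tangent vector to $S$ at $y(x,u)$. The $Q$-invariant functions $u(x)$ are defined by the equations $F(y(x,u))=0$, i.e., by hypersurfaces in $S$ transversal to~$V$.

The annihilator of the projection of $Q$ is the $k$-dimensional space
\[
\cN(x,u)=\{\alpha_a\,dy^a\mid \alpha(V)=0\}.
\]
The module is \emph{regular} if $\sigma$ does not vanish identically on $\cN$, and \emph{singular} otherwise.

Substitute the ansatz $y^0=\varphi(y^1,\dots,y^k)$ into $Lu$. At a point $(x,u)$ the result is rational in the first derivatives of $\varphi$, polynomial in the higher ones and affine in those of order~$r$. Regularity means that derivatives of order $r$ are present, so that the equation can be solved for one of them. A regular module is a \emph{reduction module} if the solved equation involves only invariant variables. We use this in the following form.

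\medskip\noindent
{\bf Reduction criterion.} \emph{At any two points of one leaf, the expressions for $Lu$ in terms of the derivatives of $\varphi$ are proportional, with a factor depending only on the first derivatives.}
\medskip

This is an identity between rational functions, so it can be used for all values of the derivatives for which it makes sense.

We call $Q$ \emph{projectable} if it has $k$ independent invariants $\omega=(\omega^1,\dots,\omega^k)$ that do not depend on~$u$. Each of the following two conditions is equivalent to projectability.
\begin{itemize}\itemsep=0ex
\item The direction of $V$ is constant on the leaves.
\item The space $\cN$ does not depend on $u$.
\end{itemize}
Necessity is clear. Under the first condition $V$ defines a line field on $S$, whose integrals serve as~$\omega$. Under the second one $Q+\langle\p_u\rangle$ is involutive, and its invariants serve as~$\omega$.

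\begin{definition}
A module is \emph{linear} if it has an ansatz $u=v(x)\varphi(\omega(x))+v^0(x)$ with $v\ne0$. Equivalently, it is spanned by operators of the form $\xi^i(x)\p_i+(\eta^1(x)u+\eta^0(x))\p_u$.
\end{definition}

\section{Classification of regular reduction modules}\label{SecClass}

For $r=2$ we write
\[
L=L_0+b^0,\qquad L_0=g^{ij}\p_i\p_j+b^i\p_i,\qquad \langle\alpha,\beta\rangle=g^{ij}\alpha_i\beta_j .
\]
The symmetric form $\langle\cdot,\cdot\rangle$ may be indefinite or degenerate. It is extended bilinearly to complex covectors.

\begin{definition}
Real or complex functions $(a;f^1,\dots,f^l)$ of $x$ form a \emph{wave tuple} with amplitude $a$ and phases $f^i$ if
\[
La=0,\qquad aL_0f^i+2\langle da,df^i\rangle=0,\qquad \langle df^i,df^j\rangle=0,\qquad i,j=1,\dots,l.
\]
\end{definition}

For $a\ne0$ this says that $a\Phi(f^1,\dots,f^l)$ is a solution for every analytic $\Phi$. Such solutions are the classical relatively undistorted waves~\cite{CH}.

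Let $s=(s^1,\dots,s^{k-1})$ be independent real functions of $x$; this tuple is empty for $k=1$. For real parameters $c=(c_0,c_1,c_2)$ and functions $w^a$, $\tilde w^a$, $h^a$ of $x$ put
\[
W=c_0+c_1w^1+c_2w^2,\qquad \tilde W=c_0+c_1\tilde w^1+c_2\tilde w^2,\qquad h=c_1h^1+c_2h^2 .
\]

\begin{definition}\label{DefExc}
Let $v^0$ be a real solution of~\eqref{EqLin}, where $r=2$. Let $v(x)\ne0$ be real and $\theta=(u-v^0)/v$. The following families are called \emph{exceptional}.

\smallskip\noindent
(A) \emph{Angular families} $u=v^0+v\arg W$. Here $w^1,w^2$ are complex, $(v;w^1,w^2,s)$ is a wave tuple, and $\langle\chi,\tilde\chi\rangle\ne0$, where
\[
\chi=(\Im w^2)\,dw^1-(\Im w^1)\,dw^2,\qquad\tilde\chi=\bar\chi.
\]
We set $\ell=\Im\big(e^{-i\theta}(1,w^1,w^2)\big)$.

\smallskip\noindent
(B) \emph{Logarithmic families} $u=v^0+v\ln(\pm W/\tilde W)$. Here $(v;w^1,w^2,s)$ and $(v;\tilde w^1,\tilde w^2,s)$ are real wave tuples, and $\langle\chi,\tilde\chi\rangle\ne0$, where
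\[
\chi=(w^2-\tilde w^2)\,dw^1-(w^1-\tilde w^1)\,dw^2,\qquad
\tilde\chi=(w^2-\tilde w^2)\,d\tilde w^1-(w^1-\tilde w^1)\,d\tilde w^2 .
\]
We set $\ell=(1,w^1,w^2)\mp e^\theta(1,\tilde w^1,\tilde w^2)$.

\smallskip\noindent
(C) \emph{Rational families} $u=v^0+h/W$. Here $(h;W,s)$ is a real wave tuple for every constant $c$, $\langle\chi,\chi\rangle\ne0$, and $\chi,\tilde\chi,ds^1,\dots,ds^{k-1}$ are linearly independent, where
\[
\chi=h^2dh^1-h^1dh^2,\qquad \tilde\chi=h^2dw^1-h^1dw^2 .
\]
We set $\ell=(0,h^1,h^2)-(u-v^0)(1,w^1,w^2)$.

\smallskip
In each case the members of the family are given implicitly by $c\cdot\ell(x,u)=0$. The \emph{associated module} is the one whose invariants are $s$ and the point $[\ell]\in\mathbb{RP}^2$.
\end{definition}

\begin{theorem}\label{ThMain}
A regular module $Q$ of dimension $N-k$ is a reduction module of equation~\eqref{EqLin} if and only if one of the following holds.
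\begin{enumerate}\itemsep=0ex
\item[\rm(i)] $Q$ is linear, with an ansatz $u=v\varphi(\omega)+v^0$ in which $Lv^0=0$, and~\eqref{EqLin} has $\binom{k+r}{r}-1$ solutions $v\varphi^j(\omega)$ such that the $r$-jets of the $\varphi^j$ are linearly independent at each point.
\item[\rm(ii)] $r=2$ and $Q$ is associated with an exceptional family.
\end{enumerate}
Every exceptional family defines a regular nonprojectable reduction module. In affine coordinates $(\omega,y^0)$ on $\mathbb{RP}^2$, the ansatz $y^0=\varphi(s,\omega)$ reduces~\eqref{EqLin} to $\varphi_{\omega\omega}=0$. The invariant solutions are the members of the family, with $c$ an arbitrary function of~$s$.
\end{theorem}

\begin{corollary}
All regular reduction modules of linear equations of order greater than two are linear.
\end{corollary}

Lemmas~\ref{LemLin} and~\ref{LemHigh} settle projectable modules and the case $r\geqslant3$. Lemmas~\ref{LemODE}--\ref{LemFam} treat nonprojectable modules for $r=2$, and the proof is completed in Section~\ref{SecFam}.

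\section{Projectable reduction modules}\label{SecProj}

\begin{lemma}\label{LemLin}
A regular projectable module is a reduction module if and only if it satisfies condition~{\rm(i)} of Theorem~\ref{ThMain}.
\end{lemma}

\begin{proof}
The ansatz has the form $u=f(x,\varphi(\omega(x)))$ with $f_\varphi\ne0$. After a linear change of $\omega$ we have $\sigma(d\omega^1)\ne0$. Take $\varphi=\varphi(\omega^1)$. The coefficient of $\varphi^{(r)}$ in $Lu$ is $\sigma(d\omega^1)f_\varphi$. The coefficient of $\varphi'\varphi^{(r-1)}$ is $\sigma(d\omega^1)f_{\varphi\varphi}$ for $r=2$ and $r\sigma(d\omega^1)f_{\varphi\varphi}$ for $r\geqslant3$. Hence, for a reduction module, $f_{\varphi\varphi}/f_\varphi$ depends only on $(\omega,\varphi)$. Choose $\Phi(\omega,\varphi)$ with $\Phi_{\varphi\varphi}/\Phi_\varphi=f_{\varphi\varphi}/f_\varphi$. Then $f=v(x)\Phi+v^0(x)$, and the module is linear.

For a linear ansatz, $Lu=\sum_{|\beta|\leqslant r}\hat a^\beta(x)\p_\omega^\beta\varphi+Lv^0$. Divide this by the coefficient of $\p_{\omega^1}^r\varphi$. Reduction means that all the resulting coefficients and the free term depend only on~$\omega$. If they do, the Cauchy--Kovalevskaya theorem gives a solution $\varphi^0$ of the reduced equation, and replacing $v^0$ by $v^0+v\varphi^0$ we get $Lv^0=0$. The same theorem gives solutions with any prescribed $r$-jet in the hyperplane $\hat a^\beta\p^\beta_\omega\varphi=0$. This hyperplane has dimension $\binom{k+r}r-1$, which yields~(i). Conversely, under~(i) the hyperplane is spanned by the jets of the $\varphi^j$. It therefore depends only on $\omega$, and so do the ratios of the~$\hat a^\beta$.
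\end{proof}

\begin{lemma}\label{LemHigh}
If $r\geqslant3$, every regular reduction module is projectable.
\end{lemma}

\begin{proof}
After a generic linear change of the invariants we have $y^a_u\ne0$ and $\sigma(y^a_u\,dy^0-y^0_u\,dy^a)\ne0$ for $a=1,\dots,k$. Fix $a$, put $\omega=y^a$ and use $(x,\omega)$ as coordinates in place of $(x,u)$, writing $u=U(x,\omega)$ and $y^0=Y(x,\omega)$. Then $U_\omega\ne0$, $Y_\omega=y^0_u/y^a_u$ and $\sigma(dY)\ne0$.

Consider the invariant functions given by $Y(x,\omega)=\varphi(\omega)$, and let $J=\varphi'-Y_\omega$. The total derivatives are
\[
D_i=\p_i+Y_{x_i}J^{-1}(\p_\omega+\delta),\qquad \delta=\varphi''\p_{\varphi'}+\varphi'''\p_{\varphi''}+\cdots .
\]
Give $\varphi^{(j)}$ the weight $j-1$, and give functions of $(x,\omega,\varphi')$ the weight zero. Each $D_iU$ has weight zero. The only part of $D_i$ that changes weights is $\delta$, which raises them by one. Hence the part of $Lu$ of weight $r-1$ is
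\[
U_\omega\sigma(dY)\,(J^{-1}\delta)^{r-1}J^{-1}
=U_\omega\sigma(dY)\Big({-}\frac{\varphi^{(r)}}{J^{r+1}}+\dots+(-1)^{r-1}(2r-3)!!\,\frac{(\varphi'')^{r-1}}{J^{2r-1}}\Big).
\]
For $r\geqslant3$ the two displayed monomials are different, and the ratio of their coefficients is a nonzero number times $(\varphi'-Y_\omega)^{r-2}$. By the reduction criterion this polynomial in $\varphi'$ is the same at all points of a leaf. So $y^0_u/y^a_u$ is constant on the leaves for each $a$, and hence so is the direction of~$V$.
\end{proof}

\section{Linearization of reduced equations\\ for nonprojectable modules}\label{SecFlat}

Throughout this section $r=2$ and $Q$ is a regular nonprojectable reduction module.

We regard a function $F$ on $S$ also as a function of $(x,u)$. Implicit differentiation of $F=0$ gives $-F_u^3Lu=E[F]$, where
\begin{equation}\label{EqE}
E[F]=F_u^2L_0F-2F_u\langle dF,dF_u\rangle+\langle dF,dF\rangle F_{uu}-b^0uF_u^3 .
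\end{equation}
Put $\alpha=(F_{y^a})$, $G(\alpha)=\langle dy^a,dy^b\rangle\alpha_a\alpha_b$ and $B^a=L_0y^a-b^0uV^a$. By the chain rule, $E[F]=\Sigma^{ab}(\alpha)F_{y^ay^b}+C(\alpha)$, where
\begin{gather*}
\Sigma(\alpha,\beta):=\Sigma^{ab}(\alpha)\beta_a\beta_b=G\big(\alpha(V)\beta-\beta(V)\alpha\big),\\
C(\alpha)=\alpha(V)^2\alpha(B)-\alpha(V)G_u(\alpha)+G(\alpha)\alpha(V_u).
\end{gather*}
At two points of a leaf the polynomials $E$ differ by a factor $\lambda(\alpha)$. Since $\Sigma(\alpha,\beta)=\Sigma(\beta,\alpha)\not\equiv0$, we get $\lambda(\alpha)=\lambda(\beta)$. Thus \emph{along a leaf, $\Sigma$ and $C$ change only by a common nonzero factor independent of~$\alpha$ and~$\beta$.}

\begin{lemma}\label{LemODE}
There are coordinates $(y^0,\omega,s^1,\dots,s^{k-1})$ on $S$ such that $s^\mu_u=0$, $\omega_u\ne0$, the $ds^\mu$ are orthogonal to $\cN$, and
\begin{equation}\label{EqRed}
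E[y^0-\varphi(s,\omega)]=\lambda(x,u)\big(\varphi_{\omega\omega}-K(s,\omega,y^0,\varphi_\omega)\big),
\end{equation}
where $\lambda\ne0$ and $K$ is polynomial in $\varphi_\omega$.
\end{lemma}

\begin{proof}
The vector $V$ takes infinitely many directions on a generic leaf. Take two points of the leaf with nonproportional vectors $V$ and $V'$, and a covector $\alpha$ with $\alpha(V)=1$ and $\alpha(V')=0$. For $\beta(V)=0$, the values of $\Sigma(\alpha,\beta)$ at these points are $G(\beta)$ and $\beta(V')^2G'(\alpha)$. Therefore $G$ has rank one on the annihilator of $V$, and we can write
\[
G(\alpha)=\varepsilon\,\alpha(\xi)^2+2\alpha(V)\alpha(\zeta),\qquad\varepsilon=\pm1,
\]
with vectors $\xi(x,u)$ and $\zeta(x,u)$, where $\xi$ and $V$ are independent. Put $T=\alpha(V)\xi-\alpha(\xi)V$ and $\hat B=B-2\zeta_u$. Then
\[
\Sigma(\alpha,\beta)=\varepsilon\beta(T)^2,\qquad
C(\alpha)=\alpha(V)^2\alpha(\hat B)-2\varepsilon\,\alpha(V)\alpha(\xi)\alpha(\xi_u)+\varepsilon\,\alpha(\xi)^2\alpha(V_u).
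\]
The plane $P$ spanned by $V$ and $\xi$ is determined by any nonzero multiple of $\Sigma$. It is thus constant on the leaves and defines a plane field on~$S$.

Let $\psi$ be a one-form on $S$ annihilating $P$, and put $\psi'(Y,Z)=Y^bZ^a\,\p\psi_a/\p y^b$. Differentiating $\psi(V)=\psi(\xi)=0$ with respect to $u$, we find $\psi(V_u)=-\psi'(V,V)$ and $\psi(\xi_u)=-\psi'(V,\xi)$. Consequently,
\begin{gather*}
C(\alpha+\psi)-C(\alpha)+\varepsilon\psi'(T,T)\\
\qquad=\alpha(V)\Big[\alpha(V)\big(\psi(\hat B)+\varepsilon\psi'(\xi,\xi)\big)+\varepsilon\,\alpha(\xi)\big(\psi'(V,\xi)-\psi'(\xi,V)\big)\Big].
\end{gather*}
Since $\varepsilon T^aT^b=\Sigma^{ab}(\alpha)$, the left-hand side changes along a leaf only by a nonzero factor. It is therefore a quadratic form in $\alpha$ that is divisible by infinitely many nonproportional linear forms $\alpha(V)$, and so it vanishes. In particular $\psi'(V,\xi)=\psi'(\xi,V)$, and $P$ is integrable by the Frobenius theorem.

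Include the first integrals $s^\mu$ of $P$ among the coordinates on $S$. Since $V,\xi\in P$, we have $s^\mu_u=0$, and $ds^\mu$ is orthogonal to~$\cN$. If $\psi$ is a constant linear combination of the differentials of the $s^\mu$, then $\psi'=0$ in these coordinates, so $C(\alpha+\psi)=C(\alpha)$. Moreover, $T\in P$. Thus $E[F]$ contains no derivatives of $F$ with respect to $s$. Name the other two coordinates $y^0$ and $\omega$, with $\omega_u\ne0$. For $F=y^0-\varphi(s,\omega)$, the vector $T$ equals $\p_\omega+\varphi_\omega\p_{y^0}$ times a nonzero function of $(x,u)$. This gives~\eqref{EqRed}.
\end{proof}

\begin{lemma}\label{LemDual}
There are functions $z^1(x),z^2(x)$ with $dz^1,dz^2,ds^\mu$ linearly independent, a change of the dependent variable $u=U(x,p)$ with $U_p\ne0$, and a function $H(s,z,p)$ such that the invariants of $Q$ are the functions of $(s,z,p)$ annihilated by
\[
X=\p_{z^1}+p\,\p_{z^2}+H\p_p .
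\]
The space $\cN$ is spanned by the $ds^\mu$ and $\vartheta=dz^2-p\,dz^1$, and $\langle ds^\mu,ds^\nu\rangle=\langle ds^\mu,dz^a\rangle=0$.
\end{lemma}

\begin{proof}
Fix $x$. The curve $u\mapsto y(x,u)$ lies in the surface $s=s(x)$ and is a graph $y^0=\varphi^x(\omega)$. For $F=y^0-\varphi^x(\omega)$ we have $F_u=F_{uu}=0$ at $(x,u)$ for all $u$. Hence $E[F]=0$ at these points by~\eqref{EqE}, and by~\eqref{EqRed} the function $\varphi^x$ solves $\varphi_{\omega\omega}=K$.

Let $\omega_0$ be the value of $\omega$ at the point under consideration. Let $\Phi(s,\omega,z)$ be the solution of $\varphi_{\omega\omega}=K$ with $\Phi_\omega=z^1$ and $\Phi=z^2$ at $\omega=\omega_0$. The initial data of $\varphi^x$ define functions $z(x)$ such that
\[
y^0=\Phi(s(x),\omega,z(x))
\]
in the coordinates $(x,\omega)$. Put $p=-\Phi_{z^1}/\Phi_{z^2}$. Since $p_\omega=-1$ at $\omega=\omega_0$, the variable $p$ can replace $\omega$, and hence $u$. In the space of $(s,z,p)$, the curves on which $s$, $\omega$ and $\Phi$ are constant satisfy $dz^2/dz^1=p$. They are therefore the integral curves of a vector field $X$ of the stated form.

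The displayed formula for $y^0$ shows that $\cN$ is spanned by the $ds^\mu$ and $\vartheta$. If $dz^1,dz^2,ds^\mu$ were everywhere dependent, their span would have dimension at most $k$ and would equal $\cN$. Then $\cN$ would not depend on $u$, contrary to nonprojectability. Finally, $ds^\mu$ is orthogonal to $ds^\nu$, and to $\vartheta$ for all $p$.
\end{proof}

The ordinary differential equation
\begin{equation}\label{EqDual}
\frac{d^2z^2}{(dz^1)^2}=H\Big(s,z^1,z^2,\frac{dz^2}{dz^1}\Big)
\end{equation}
is Cartan's dual of the reduced equation. The conclusions of Lemma~\ref{LemDual} are preserved by changes of $z$ depending on $s$, prolonged to $p$. Below, the subscripts $1$ and $2$ of $p$ and $H$ denote derivatives with respect to $z^1$ and~$z^2$.

We use the theorem of Liouville and Tresse; see \cite[Theorem~2.2]{BDE}. It states that~\eqref{EqDual} is mapped by a point transformation to the equation with $H=0$ if and only if $H_{pppp}=0$ and
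\begin{equation}\label{EqTresse}
X^2H_{pp}-4XH_{2p}-H_pXH_{pp}+4H_pH_{2p}-3H_2H_{pp}+6H_{22}=0 .
\end{equation}
The transformation is found from a completely integrable Pfaffian system, so it can be chosen analytic in the parameters~$s$.

\begin{lemma}\label{LemFlat}
The functions $z$ can be chosen so that $H=0$ and $\Gamma:=\langle\vartheta,\vartheta\rangle$ has degree two in~$p$. Then $U_p=\kappa(x)/\Gamma$ with $\kappa\ne0$, and the $Q$-invariant solutions are given by the functions $p(s,z)$ with $p_1+pp_2=0$ and $p_{22}=0$.
\end{lemma}

\begin{proof}
By regularity $\Gamma\not\equiv0$. After a linear change of $z$, its degree in $p$ is two.

\emph{Step 1: substitution.} The invariant functions are $u=U(x,p(s,z))$ with $p_1+pp_2=H$. Put $q=p_2$ and $m=p_{22}$. The values of $p$, $q$, $m$ and $p_{s^\mu}$ at a point are arbitrary, and
\[
p_1=H-pq,\quad p_{12}=H_2+H_pq-q^2-pm,\quad p_{11}=p^2m+2pq^2-(2pH_p+H)q+\cdots,
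\]
where dots stand for functions of $(x,p)$. By the orthogonality relations of Lemma~\ref{LemDual}, derivatives with respect to $s$ can enter $Lu$ only through terms linear in $p_{s^\mu}$, with coefficients depending on $(x,p)$. These terms vanish. Indeed, by~\eqref{EqRed} the equation $Lu=0$ involves only the restriction of the invariant function to $s={\rm const}$, while the coefficient $U_p\Gamma$ of $m$ is nonzero. Using $\langle dz^1,\vartheta\rangle=-\Gamma_p/2$ and $\langle dz^1,dz^1\rangle=\Gamma_{pp}/2$, we obtain
\begin{gather*}
Lu=U_p\Gamma m+(U_p\Gamma)_p\,q^2+Zq+\cdots,\\
Z=U_p\big(L_0z^2-pL_0z^1-\Gamma_pH_p-\tfrac12\Gamma_{pp}H\big)-U_{pp}\Gamma_pH+2\langle dU_p,\vartheta\rangle .
\end{gather*}
Thus $Lu=0$ takes the form $m=R:=R_2q^2+R_1q+R_0$ with some coefficients $R_j(x,p)$.

\emph{Step 2: the reduction condition.} The validity of $m=R$ is preserved along the leaves. Motion along the level sets of $(s,z)$ does not change $(p,q,m)$, so the $R_j$ depend only on $(s,z,p)$. Differentiating $p_1+pp_2=H$ once and twice with respect to $z^2$ gives the evolution of $q$ and $m$ along $X$. Invariance of the equation $m=R$ under this evolution reads
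\[
XR+(H_2+H_pq-q^2)\,\p_qR=H_{22}+2H_{2p}q+H_{pp}q^2+(H_p-3q)R .
\]
The coefficients of $q^3$, $q^2$, $q$ and $1$ give in turn
\begin{equation}\label{EqR}
R_2=0,\quad 2R_1=H_{pp},\quad 6R_0=4H_{2p}-XH_{pp},\quad XR_0+H_2R_1=H_{22}+H_pR_0 .
\end{equation}
The last three equations imply~\eqref{EqTresse}. The first one gives $U_p=\kappa(x)/\Gamma$. Since $R_1=-Z/(U_p\Gamma)$, the second one becomes
\begin{equation}\label{EqH}
\Big(\frac H\Gamma\Big)_{pp}=-\frac{2}{\Gamma^2}\Big(L_0z^2-pL_0z^1+\frac2\kappa\langle d\kappa,\vartheta\rangle\Big)+\frac{4\langle d\Gamma,\vartheta\rangle}{\Gamma^3}.
\end{equation}
We now show that $H$ is a polynomial of degree at most three in~$p$.

\emph{Step 3: $\Gamma$ has distinct roots $\rho(x)$ and $\tilde\rho(x)$, real or complex.} The right-hand side of~\eqref{EqH} is rational in $p$, has poles of order at most three at the roots, and is $O(p^{-3})$ at infinity. Its second primitive is therefore single-valued near infinity. Integration of partial fractions gives
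\[
H=H^0+\Lambda\Gamma\,Y,\qquad Y=\ln\frac{p-\rho}{p-\tilde\rho},
\]
where $H^0$ and $\Lambda$ are polynomials in $p$ of degrees at most three and one. Restrict $x$ to a local section of the map $(s,z)$, so that $\rho$, $\tilde\rho$ and all the coefficients become functions of $(s,z)$.

Every derivative of $H$ is the sum of a function rational in $p$ and the product of $Y$ with a polynomial in $p$. The derivative $H_{pppp}$ is rational. When~\eqref{EqTresse} is expanded, its terms of degree three in $H$ add up to
\[
H(HH_{ppp})_p-HH_pH_{ppp}=H^2H_{pppp}.
\]
The other terms have degree at most two in $H$ and coefficients polynomial in $p$. So the coefficient of $Y^2$ in~\eqref{EqTresse} is $(\Lambda\Gamma)^2H_{pppp}$ plus a polynomial in $p$. This coefficient vanishes, because $Y$ is transcendental over the rational functions of $p$.

If $\Lambda(\rho)\ne0$, then $H_{pppp}$ has a pole of order exactly three at $\rho$, whereas $(\Lambda\Gamma)^2$ has a zero of order exactly two there. Their product is then not a polynomial, a contradiction. Hence $\Lambda(\rho)=0$, and likewise $\Lambda(\tilde\rho)=0$. So $\Lambda=0$ and $H=H^0$.

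\emph{Step 4: $\Gamma=\gamma(x)(p-\rho(x))^2$.} Put $\vartheta^0=dz^2-\rho\,dz^1$. As $\Gamma=\Gamma_p=0$ at $p=\rho$, this covector is orthogonal to $dz^1$ and $dz^2$. It is also orthogonal to the $ds^\mu$. The right-hand side of~\eqref{EqH} is a linear combination of $(p-\rho)^{-3}$, $(p-\rho)^{-4}$ and $(p-\rho)^{-5}$, the last coefficient being $-8\gamma^{-2}\langle d\rho,\vartheta^0\rangle$. Therefore
\[
H=H^0-\frac{2\langle d\rho,\vartheta^0\rangle}{3\gamma\,(p-\rho)}
\]
with a polynomial $H^0$ of degree at most three. If $\langle d\rho,\vartheta^0\rangle\ne0$, then $\rho$ is the pole of $H(s,z,\cdot)$ and so is a function of $(s,z)$. But then $\langle d\rho,\vartheta^0\rangle=0$. Hence $H=H^0$ again.

By the Liouville--Tresse theorem we can choose new functions $z$ for which $H=0$. A further linear change keeps $H=0$ and makes the degree of $\Gamma$ equal to two. Steps 1 and 2 apply in these coordinates, and~\eqref{EqR} gives $R=0$ and $U_p=\kappa/\Gamma$.
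\end{proof}

\section{Exceptional families of solutions}\label{SecFam}

\begin{lemma}\label{LemFam}
Let $r=2$ and $\langle ds^\mu,ds^\nu\rangle=0$. Let $u=\Psi(x,c)$ be given by one of the three formulas of Definition~\ref{DefExc}, assuming only that $v\ne0$ and that, respectively, $(\Im w^1,\Im w^2)\ne0$, $(w^1,w^2)\ne(\tilde w^1,\tilde w^2)$ or $(h^1,h^2)\ne0$. Then $\Psi(x,c(s))$ solves~\eqref{EqLin} for all functions $c(s)$ with values in an open set if and only if $Lv^0=0$ and the tuples listed in Definition~\ref{DefExc} are wave tuples.
\end{lemma}

\begin{proof}
Put $T^\mu f=2\langle ds^\mu,df\rangle+fL_0s^\mu$. Then
\[
L\big[\Psi(x,c(s))\big]=L\Psi+\frac{\p c_a}{\p s^\mu}\,\p_{c_a}T^\mu\Psi,
\]
where the operators on the right act at fixed $c$. So the condition is that $L\Psi=0$ and that each $T^\mu\Psi$ does not depend on $c$. In case (B), with $Y=\ln(\pm W/\tilde W)$,
\begin{gather*}
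L\Psi=Lv^0+YLv+\Omega(W)-\Omega(\tilde W),\qquad
\Omega(W)=\frac{vL_0W+2\langle dv,dW\rangle}{W}-\frac{v\langle dW,dW\rangle}{W^2},\\
T^\mu\Psi=T^\mu v^0+YT^\mu v+\frac{2v\langle ds^\mu,dW\rangle}{W}-\frac{2v\langle ds^\mu,d\tilde W\rangle}{\tilde W}.
\end{gather*}
Case (A) is the same, with $\tilde W=\bar W$ and $v$ replaced by $v/(2i)$. In case (C),
\begin{gather*}
L\Psi=Lv^0+\frac{Lh}{W}-\frac{hL_0W+2\langle dh,dW\rangle}{W^2}+\frac{2h\langle dW,dW\rangle}{W^3},\\
T^\mu\Psi=T^\mu v^0+\frac{T^\mu h}{W}-\frac{2h\langle ds^\mu,dW\rangle}{W^2}.
\end{gather*}
Fix $x$ and generic $(c_1,c_2)$. As functions of $c_0$, the constant $1$, the logarithm $Y$ and the negative powers of $W$ and $\tilde W$ are linearly independent. Their coefficients above do not involve $c_0$. So the condition holds if and only if all these coefficients except $T^\mu v^0$ vanish. These are exactly the stated equations.
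\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
By Lemmas~\ref{LemLin} and~\ref{LemHigh}, only nonprojectable modules with $r=2$ remain.

Let $Q$ be such a reduction module, and take $z$ as in Lemma~\ref{LemFlat}. The invariants are $s$, $p$ and $z^2-pz^1$. Arbitrary functions $a^1(s)<z^1$ and $a^2(s)$, with values in a suitable open set, give the invariant solution $p=(z^2-a^2)/(z^1-a^1)$. For a root $\rho$ of $\Gamma$ we then have
\[
p-\rho=\frac{W}{z^1-a^1},\qquad\mbox{where}\quad c=(-a^2,a^1,1),\quad w^1=\rho,\quad w^2=z^2-\rho z^1 .
\]
Define $\tilde w^1,\tilde w^2$ in the same way from the second root $\tilde\rho$. Integrating $U_p=\kappa/\Gamma$, we get
\[
U=v^0+v\arg(p-\rho),\qquad U=v^0+v\ln\Big|\frac{p-\rho}{p-\tilde\rho}\Big|\qquad\mbox{or}\qquad U=v^0+\frac{v}{p-\rho}
\]
with $v\ne0$, according as the roots are nonreal, real and distinct, or equal. These are the formulas (A), (B) and (C), the last with $h^1=-v$ and $h^2=vz^1$. They are homogeneous of degree zero in $c$, so Lemma~\ref{LemFam} applies and gives $Lv^0=0$ and the wave conditions.

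In cases (A) and (B), $\chi$ and $\tilde\chi$ are nonzero multiples of $dz^2-\rho\,dz^1$ and $dz^2-\tilde\rho\,dz^1$. These are the two null directions of a nondegenerate binary form, so $\langle\chi,\tilde\chi\rangle\ne0$. In case (C), $\chi=(v)^2dz^1$ and $\tilde\chi=v(dz^2-\rho\,dz^1)$, and the required conditions hold since $\Gamma_{pp}\ne0$. Thus the family is exceptional. Its vector $\ell$ is proportional to $(1,p,z^2-pz^1)$, so the associated module is~$Q$.

Conversely, take an exceptional family. The vectors $\ell$ and $\ell_u$ are independent and span a plane that depends only on $x$. This plane has a normal vector $\hat c(x)$ whose last two components are $(\Im w^2,-\Im w^1)$, $(w^2-\tilde w^2,\tilde w^1-w^1)$ or $(h^2,-h^1)$. The covector $\hat c\cdot d\ell$ equals, respectively,
\[
\Im(e^{-i\theta}\chi),\qquad \chi\mp e^\theta\tilde\chi,\qquad \chi-(u-v^0)\tilde\chi .
\]
In cases (A) and (B), $\chi$ and $\tilde\chi$ are null and orthogonal to the $ds^\mu$. In case (C), $\tilde\chi$ is null. The equation $hL_0W+2\langle dh,dW\rangle=0$, taken at $c=\hat c$, where $h=0$, gives $\langle\chi,\tilde\chi\rangle=0$ in this case. Hence the square of $\hat c\cdot d\ell$ equals $\frac12\langle\chi,\tilde\chi\rangle$, $\mp2e^\theta\langle\chi,\tilde\chi\rangle$ or $\langle\chi,\chi\rangle$, and it is nonzero.

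The span of the $ds^\mu$ is null, so it does not contain $\hat c\cdot d\ell$. Together with $[\ell]_u\ne0$ this shows that $(s,[\ell])$ has rank $k+1$. It therefore defines a module, whose space $\cN$ is spanned by the $ds^\mu$ and $\hat c\cdot d\ell$, and this module is regular. The covectors $\chi$ and $\tilde\chi$ are independent modulo the $ds^\mu$: in (C) by assumption, and in (A) and (B) by the scalar products just listed. Hence $\cN$ depends on $u$, and the module is not projectable.

By Lemma~\ref{LemFam}, every function $\varphi(s,\omega)$ that is affine in $\omega$ gives a solution. So $Lu$ vanishes on all two-jets of $\varphi$ with $\varphi_{\omega\omega}=0$. Being affine in the second derivatives, $Lu$ is a multiple of $\varphi_{\omega\omega}$, and the multiplier is nonzero by regularity.
\end{proof}

\section{No-go theorem for multidimensional parabolic equations}\label{SecPar}

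Now the independent variables are $t$ and $x=(x_1,\dots,x_n)$, so that $N=n+1$. Consider the class
\begin{equation}\label{EqPar}
Lu=u_t-\sum_{|\alpha|\leqslant r}A^\alpha(t,x)\p_x^\alpha u=0,\qquad \sum_{|\alpha|=r}A^\alpha\xi^\alpha\ne0\quad\mbox{for}\quad\xi\in\mathbb R^n\setminus\{0\}.
\end{equation}
It contains all scalar linear parabolic equations and all $(1+1)$-dimensional linear evolution equations of order $r\geqslant2$. The modules considered have dimensions from $1$ to~$n$.

The symbol vanishes only on multiples of $dt$. Hence the singular modules are exactly the $n$-dimensional modules $\langle\p_{x_i}+\eta^i\p_u,\ i=1,\dots,n\rangle$. It is known that the reduction modules of this form correspond bijectively to the one-parameter families of solutions, taken up to reparameterization; see~\cite{P98} and \cite[Section~8]{BKP}.

\begin{theorem}\label{ThPar}
Let $r=2$ and $n\geqslant1$. Assigning to a module its family of invariant solutions gives a bijection between the regular $n$-dimensional reduction modules of~\eqref{EqPar} and the two-parameter solution families, taken up to reparameterization, of the following two kinds:
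\begin{enumerate}\itemsep=0ex
\item[\rm(a)] $u=v^0+c_1v^1+c_2v^2$, where $v^0,v^1,v^2$ are any solutions with $v^1,v^2$ linearly independent;
\item[\rm(b)] $u=v^0+v\arg(c_0+c_1w^1+c_2w^2)$, where $v^0$ and $v\ne0$ are real solutions, $vw^1$ and $vw^2$ are complex solutions, $\langle dw^a,dw^b\rangle=0$ for $a,b=1,2$, and $(\Im w^2)\nabla_xw^1\ne(\Im w^1)\nabla_xw^2$.
\end{enumerate}
All reduction modules of dimension less than $n$ are linear.
\end{theorem}

After renumbering the $x_i$, a regular $n$-dimensional module has a basis $\p_j+\xi^j\p_n+\eta^j\p_u$, $j=0,\dots,n-1$, where $x_0=t$. The next statement extends the linearizing substitution of \cite[Corollary~5]{P08}.

\begin{corollary}\label{CorDet}
For $r=2$, the general solution of the determining equations for $(\xi^j,\eta^j)$, including the involutivity conditions, is
\[
\xi^j=-\frac{\det(\ell,\ell_{x_j},\ell_u)}{\det(\ell,\ell_{x_n},\ell_u)},\qquad
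\eta^j=-\frac{\det(\ell,\ell_{x_n},\ell_{x_j})}{\det(\ell,\ell_{x_n},\ell_u)}.
\]
Here the denominator is nonzero, and either $\ell=(v^0-u,v^1,v^2)$ with data as in~{\rm(a)} or $\ell=\Im\big(e^{-i(u-v^0)/v}(1,w^1,w^2)\big)$ with data as in~{\rm(b)}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{ThPar} and Corollary~\ref{CorDet}]
Let $f$ be a real phase of a wave tuple with nonzero amplitude. Then $\langle df,df\rangle=0$ gives $\nabla_xf=0$, and the second wave condition gives $f_t=0$. So real phases are constant. Consequently the tuple $s$ of an exceptional family is empty, i.e., $k=1$, and the kinds (B) and (C) do not occur. The conditions for the kind (A) are those in~(b).

By Theorem~\ref{ThMain}, the invariant solutions of a regular linear reduction module with $k=1$ form a family~(a). Conversely, given such a family, put $\omega=v^2/v^1$. If $\nabla_x\omega\equiv0$, then $0=L(v^1\omega)=v^1\omega_t$, so $v^1$ and $v^2$ would be dependent. Hence the ansatz $u=v^1\varphi(\omega)+v^0$ defines a regular module, and condition~(i) holds with $\varphi^1=1$ and $\varphi^2=\omega$.

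In both cases the family determines the module: at each point, $Q$ is the intersection of the tangent spaces to the graphs passing through this point. Finally, the invariants of $Q$ are the coordinates of $[\ell]$. So $\ell_{x_j}+\xi^j\ell_{x_n}+\eta^j\ell_u$ is proportional to $\ell$, and Cramer's rule gives the corollary.
\end{proof}

\begin{proposition}\label{PropAng}
A second-order equation~\eqref{EqPar} has a nonlinear regular reduction module if and only if some ansatz $u=v\varphi(\omega^1,\omega^2)$, with $v$ and $\omega^a$ functions of $(t,x)$, reduces it to the Laplace equation. This never happens for $n=1$. For $n=2$ it happens if and only if a transformation $\tilde t=t$, $\tilde x=\omega(t,x)$, $\tilde u=u/v(t,x)$ maps the equation to the form $\tilde u_{\tilde t}=a(\tilde t,\tilde x)\Delta\tilde u$. For $n\leqslant3$, every angular family has the form
\[
u=v^0+v\arg\big(c_0+c_1w+c_2f(w)\big),\qquad w=\omega^1+i\omega^2,
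\]
for such an ansatz and a holomorphic function $f$ that is not an affine function with real coefficients.
\end{proposition}

\begin{proof}
In an angular family we may assume that $w:=w^1$ has $\nabla_xw\ne0$. Write $w=\omega^1+i\omega^2$. The pair $(v;w)$ is a wave tuple with $\nabla_xw\ne0$ exactly when
\[
L\big(v\varphi(\omega)\big)=\lambda\,(\varphi_{\omega^1\omega^1}+\varphi_{\omega^2\omega^2})\quad\mbox{for all }\varphi,\quad\mbox{with }\lambda\ne0.
\]
Conversely, such a pair gives the angular family with $w^1=w$ and $w^2=i$. The spatial gradients of $\omega^1$ and $\omega^2$ are nonzero and orthogonal for a definite form, so $n\geqslant2$. For $n=2$, the functions $(t,\omega)$ are coordinates, which gives the stated form of the equation.

For $n\leqslant3$, the null subspaces of a nondegenerate form on $\mathbb C^n$ have dimension at most one. Hence $\nabla_xw^2$ is proportional to $\nabla_xw$. Extending the functions to complex $(t,x)$, we obtain $w^2=f(t,w)$ with $f$ holomorphic. Then $0=L(vw^2)=vf_t$. The inequality in~(b) becomes $\Im f\not\equiv f'\Im w$. If it fails, $f'$ is real and hence constant, and $f$ is affine with real coefficients. For such $f$ it does fail.
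\end{proof}

Singular modules and, for $r=2$, the modules~(a) exist for every equation. All other modules exist only for special equations.

\begin{theorem}\label{ThGen}
For given $n\geqslant1$ and $r\geqslant2$ there is a nonzero polynomial $\mathcal D$ in the coefficients $A^\alpha$ and finitely many of their derivatives with the following property. If $\mathcal D\not\equiv0$ for an equation~\eqref{EqPar} on a connected domain, then its only reduction modules are the singular ones and, when $r=2$, those of the affine families~{\rm(a)}.
\end{theorem}

\begin{proof}
Suppose that the equation has another reduction module. By Theorems~\ref{ThMain} and~\ref{ThPar} and Proposition~\ref{PropAng}, it has a regular linear one with $(r,k)\ne(2,1)$ and an ansatz $u=v\varphi(\omega)$. If $dt\notin\cN$, put $j=k$. If $dt\in\cN$, take $\omega^k=t$ and put $j=k-1$; here $j\geqslant1$ by regularity. Complete $t,\omega^1,\dots,\omega^j$ to a coordinate system by $n-j$ of the $x_i$, and replace $u$ by $u/v$.

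The transformed equation has the form~\eqref{EqPar}, with $\nu=\binom{n+r}r$ coefficients. Of these, $\binom{j+r}r$ multiply derivatives taken with respect to $\omega^1,\dots,\omega^j$ only. By the reduction criterion they have the form $\lambda\,\hat a^\alpha(\omega)$, with a common factor $\lambda(t,x)$ in the first case and with $\lambda=1$ in the second.

So the $A^\alpha$ are rational differential expressions of order at most $r$ in the functions $\hat a^\alpha$ of $k\leqslant n$ variables and in the following functions of $(t,x)$: $v$, $\omega^1,\dots,\omega^j$, the remaining transformed coefficients and, in the first case,~$\lambda$. In the two cases the number of the latter functions is
\[
\nu-\binom{k+r}r+k+2\qquad\mbox{and}\qquad \nu-\binom{j+r}r+j+1 .
\]
Both numbers are at most $\nu-1$, because $(r,k)\ne(2,1)$ and $j\geqslant1$. Hence the $M$-jet of $(A^\alpha)$ at a generic point lies in the image of one of finitely many rational maps, each having at most
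\[
(\nu-1)\binom{M+r+n+1}{n+1}+\nu\binom{M+n}{n}
\]
arguments. For large $M$ this is less than the dimension $\nu\binom{M+n+1}{n+1}$ of the space of $M$-jets. Each image then lies in the zero set of a nonzero polynomial. The product $\mathcal D$ of these polynomials vanishes for our equation on an open set, and hence identically.
\end{proof}

\section{Applications}\label{SecApp}

\begin{example}
For the heat equation $u_t=u_{11}+u_{22}$, the family $u=\arg(x_1+ix_2-a)$, $a\in\mathbb C$, gives the reduction module
\[
\langle\p_t,\ \cos u\,\p_1+\sin u\,\p_2\rangle .
\]
Indeed, the ansatz $x_2-x_1\tan u=\varphi(\tan u)$ yields $u_t-u_{11}-u_{22}=\varphi''/(x_1+\varphi')^3$.

All nonlinear regular reduction modules of this equation can be listed. In Proposition~\ref{PropAng}, the equation $\langle dw,dw\rangle=0$ means, up to a reflection, that $w$ is holomorphic in $\zeta=x_1+ix_2$. The second wave condition becomes $w_t=4(\ln|v|)_{\bar\zeta}\,w_\zeta$. Hence $(\ln|v|)_{\bar\zeta\bar\zeta}=0$, i.e., $\ln|v|=a(t)|x|^2+b(t)\cdot x+e(t)$. The solutions $v$ of this form are multiples of exponentials and of shifted heat kernels, and point symmetries of the heat equation map them to $v=1$. Then $w_t=0$. So, up to point symmetries, the nonlinear regular reduction modules are exactly those of the families $u=\arg(c_0+c_1w^1(\zeta)+c_2w^2(\zeta))$ with holomorphic $w^1,w^2$ satisfying the inequality in~(b).
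\end{example}

\begin{example}
For the heat equation with $n\geqslant4$, the functions $v=1$, $w^1=x_1+ix_2$ and $w^2=x_3+ix_4$ define an angular family with independent phases. So the restriction $n\leqslant3$ in Proposition~\ref{PropAng} is sharp.
\end{example}

\begin{example}
The other possibilities in Theorem~\ref{ThMain} are realized by wave equations. The equation $u_{12}=0$ has the reduction operator $e^u\p_1+\p_2$, with the logarithmic family $u=\ln\big((x_1-a)/(x_2-b)\big)$. The equation $u_{12}=u_{33}$ has the reduction module $\langle\p_2,\,\p_1+u\p_3\rangle$, with the rational family $u=(x_3-a)/(x_1-b)$. The equation $u_{12}=u_{33}+u_{44}$ has the reduction module $\langle\p_2,\,\cos u\,\p_3+\sin u\,\p_4\rangle$, for which $k=2$, $s=x_1$ and $u=\arg(x_3+ix_4-a(x_1))$.
\end{example}

\section{Discussion}

The regular no-go case of~\cite{P08} combines two facts: regular reduction operators are linear, and any two independent solutions produce one. The first fact holds for all linear equations, apart from the three exceptional kinds of Theorem~\ref{ThMain}. The second holds for parabolic equations in any dimension, but by Theorem~\ref{ThGen} it is confined to second-order equations and to reductions to ordinary differential equations.

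Both kinds of modules are related to known geometry. For second-order elliptic equations, linear modules are essentially the harmonic morphisms of Fuglede and Ishihara~\cite{F,I}. For the two-dimensional Laplace equation, an angular family is determined by the holomorphic curve $[1:w^1:w^2]$ in $\mathbb{CP}^2\setminus\mathbb{RP}^2$, together with $v$ and $v^0$. The same curves describe the Weyl connections whose geodesics are straight lines; see Mettler~\cite{M}.

The results have three limits. They are local and analytic, and concern generic points. Singular modules are covered for class~\eqref{EqPar} and do not exist for elliptic equations, but they are not classified here for other types. Finally, linear modules are characterized by condition~(i) of Theorem~\ref{ThMain}, but listing them for a particular non-generic equation is a separate problem, which includes the classification of harmonic morphisms.

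\end{document}
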